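\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:transfer}}
\newtheorem*{thmB}{Theorem \ref{thm:cheb}}
\newtheorem*{thmC}{Theorem \ref{thm:mult}}
\theoremstyle{definition}
\newtheorem{rmq}[theorem]{Remark}
\newtheorem{exmp}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\An}{An}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\ddim}{\operatorname{\mathbf{dim}}}
\newcommand{\LL}{\mathbb L}
\newcommand{\Z}{\mathbb Z}
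\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathbb X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ai}{\mathbb A_\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\eu}[1]{\langle #1\rangle}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title{Motivic cluster multiplication in regular components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift the Chebyshev expansion and the multiplication formulas for cluster characters of regular modules from Euler characteristics to classes of quiver Grassmannians in the localized Grothendieck ring of varieties. The lifted formulas hold in every stable tube and every $\Z\Ai$-component of every finite dimensional algebra over an algebraically closed field, with no condition on extension spaces. They follow from a theorem which transfers linear relations from nilpotent representations of cyclic quivers. We determine exactly when the multiplication formula keeps two terms, and for which regular components of a path algebra the Chebyshev recursion holds in the quantum torus. An example shows that the transfer fails for Betti numbers.
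\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The cluster variables of an acyclic cluster algebra are generating functions of Euler characteristics of quiver Grassmannians \cite{CC,CK2}. The same generating function, the \emph{cluster character} $CC(M)$, is defined for every module $M$. Products of characters are governed by extensions. The general multiplication formulas \cite{CK1,XX,Palu}, and their refinement by Keller, Plamondon and Qin \cite{KPQ}, express a product through Euler integrals over extension spaces.

Inside a regular component of a path algebra, much more explicit formulas are available. Dupont \cite{Dupont} proved that the character of an indecomposable module is a generalized Chebyshev polynomial in the characters of its quasi-composition factors. He deduced identities
\begin{equation}\label{eq:dupont}
CC(M)\,CC(N)=CC(E)+CC(B)
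\end{equation}
with explicit $E$ and $B$, although $\Ext^1(N,M)$ need not be one-dimensional. Coefficients were added in \cite{Dupont:q}. Dominguez and Geiss \cite{DG} extended the underlying mesh relation to all 2-Calabi-Yau categories with a cluster-tilting object. These results concern Euler characteristics only.

Finer invariants enter with quantum cluster characters \cite{Qin,Rupel}, which use point counts or Poincar\'e polynomials. For path algebras, general multiplication formulas are proved in \cite{DX,CDZ}, and more recently in \cite{FuZhang,SXX}. They are sums over whole spaces of extensions and morphisms. The motivic formulas of Xiao, Xu and Yang \cite{XXY} hold in 2-Calabi-Yau categories, for characters modified by constructible weight functions. Closest to our purpose is the work of Cerulli Irelli, Esposito, Franzen and Reineke \cite{CEFR}. They explain a two-term formula by the geometry of the Grassmannians when the algebra is hereditary and the extension space is one-dimensional, and they ask what geometry underlies the formulas for larger extension spaces.

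In this paper we lift Dupont's theorems to the classes of the Grassmannians themselves. We allow any finite dimensional algebra, and any Auslander-Reiten component of the form $\Z\Ai/(\tau^p)$. The component need not be standard, and its quasi-simple modules need not be bricks.

The idea of importing identities from type $\mathbb A$ is Dupont's. His proof uses a ring homomorphism and divides by characters. This is not available here, because the classes of the Grassmannians of $X\oplus Y$ are not given by a product formula. We keep the direct sums, and prove a mesh relation in the presence of an arbitrary additional summand. From it we obtain a linear transfer theorem, which replaces the ring homomorphism.

Two new phenomena appear. First, in a tube the lift of \eqref{eq:dupont} may acquire further terms, all of Euler characteristic zero. We compute them and determine when they are absent. Second, over a path algebra the Chebyshev recursion can be written with quantum products if and only if the quasi-simple modules are bricks. We also show that the transfer theorem does not extend to Betti numbers.

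Section \ref{s:background} contains the background and the main statements. The mesh relation is proved in Section \ref{s:mesh} and the transfer theorem in Section \ref{s:transfer}. Sections \ref{s:cheb} and \ref{s:mult} treat the Chebyshev expansion and the multiplication formulas. Section \ref{s:quantum} deals with quantum characters over path algebras.

\section{Background and main results}\label{s:background}

\subsection{Classes of quiver Grassmannians}
We fix an algebraically closed field $k$ and a basic finite dimensional $k$-algebra $A$. Modules are finite dimensional. We write $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext^1$, and $\Gr_e(Y)$ for the variety of submodules of $Y$ with dimension vector $e$.

Let $\cM=K_0(\mathrm{Var}_k)[\LL^{-1}]$, where $\LL=[\mathbb A^1]$. The Euler characteristic $\chi$ and the virtual Poincar\'e polynomial are ring homomorphisms on $\cM$. The latter sends a non-empty variety of dimension $n$ to a polynomial of degree $2n$ with positive leading coefficient \cite[Section 8]{Nicaise}. In particular $\Z[\LL^{\pm1}]$ embeds in $\cM$. For a constructible function $f$ with values in $\cM$, put $\int f=\sum_c c\,[f^{-1}(c)]$.

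We often compute a class fibre by fibre. The fibres will be solution sets of affine-linear systems, or sets of subspaces meeting a given subspace trivially. Such maps become Zariski locally trivial once the base is stratified by ranks, so these computations are valid in $\cM$.

Let $\eps\in\Ext^1(Z,Y)$ have middle term $Y'$. For submodules $U\subset Y$ and $V\subset Z$, let $\eps_{U,V}\in\Ext^1(V,Y/U)$ be the induced class. The submodules of $Y'$ which meet $Y$ in $U$ and have image $V$ correspond to the splittings of $\eps_{U,V}$. These are the solutions of an affine-linear system with homogeneous part $\Hom(V,Y/U)$; see \cite{CC} and \cite[Section 3]{CEFR}. Hence
\begin{equation}\label{eq:CC}
[\Gr_e(Y')]=\int_{\substack{\ddim U+\ddim V=e\\ \eps_{U,V}=0}}\LL^{\hom(V,Y/U)}.
\end{equation}

\subsection{Auslander-Reiten theory and quasi-serial components}
We use three standard facts; see \cite[Theorem 1.4]{AR} and \cite[Chapters IV, V]{ARS}.
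\begin{enumerate}
\item[(AR1)] For every $Z$ there is a linear form $g_Z$ such that, for all $Y$,
$$g_Z(\ddim Y)=\hom(Z,Y)-\hom(Y,\tau Z).$$
Over a path algebra, $g_Z$ is the Euler form $\eu{\ddim Z,-}_Q$.
\item[(AR2)] There is an injection $\Ext^1(Z,Y)\to\Hom(Y,\tau Z)^*$, natural in $Y$. We write $\eps(f)$ for the value of $\eps$ on $f\colon Y\to\tau Z$.
\item[(AR3)] For an almost split sequence $0\to\tau Z\to E_Z\to Z\to0$, put $\partial Z=\tau Z+Z-E_Z$ in the split Grothendieck group. Then $\hom(Y,\partial Z)$ is the multiplicity of $Z$ as a summand of $Y$, and $\hom(\partial Z,Y)$ is that of $\tau Z$.
\end{enumerate}

A component $\cR$ of the Auslander-Reiten quiver of $A$ is \emph{quasi-serial} if it has the form $\Z\Ai/(\tau^p)$ with $p\ge0$. It is a tube if $p>0$. All regular components of path algebras are quasi-serial, with $p=0$ in the wild case \cite[Section VIII.4]{ARS}. Put $I=\Z/p\Z$. The indecomposable modules in $\cR$ are denoted by $R_i^{(n)}$, for $i\in I$ and $n\geq1$. We set $R_i=R_i^{(1)}$ and $R_i^{(0)}=0$. The almost split sequences are
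$$0\to R_i^{(n)}\to R_i^{(n+1)}\oplus R_{i+1}^{(n-1)}\to R_{i+1}^{(n)}\to0.$$
The module $R_i^{(n)}$ has \emph{quasi-socle} $R_i$ and \emph{quasi-length} $n$.

Let $\N^{(I)}$ be the free commutative monoid on $(\alpha_i)_{i\in I}$, and put $\tau\alpha_i=\alpha_{i-1}$. For $X\in\add\cR$, define $d(X)$ additively by $d(R_i^{(n)})=\alpha_i+\dots+\alpha_{i+n-1}$. For $s,t\in\N^{(I)}$ put
$$S(t)=\bigoplus_iR_i^{\oplus t_i},\qquad |t|=\sum_it_i,\qquad \eu{s,t}=\sum_is_i(t_i-t_{i-1}).$$

The \emph{model} of $\cR$ is the category $\cT_p$ of finite dimensional $I$-graded vector spaces with a nilpotent endomorphism $x$ of degree $-1$. These are the nilpotent representations of a cyclic quiver, or of an infinite linear quiver if $p=0$. The category $\cT_p$ is hereditary, satisfies $\Ext^1(Z,Y)\simeq\Hom(Y,\tau Z)^*$, and has Euler form $\eu{-,-}$. Its Auslander-Reiten quiver is $\Z\Ai/(\tau^p)$. To $X\in\add\cR$ corresponds $\bar X\in\cT_p$, where $\bar R_i^{(n)}$ is uniserial of length $n$ with socle in degree $i$. Formula \eqref{eq:CC} and (AR1)--(AR3) hold in $\cT_p$, and the proofs in Sections \ref{s:mesh} and \ref{s:transfer} apply to $\cT_p$ without change.

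\subsection{Main results}
Fix a quasi-serial component $\cR$ and a module $H$ with no summand in $\cR$, for instance $H=0$. Put $g_t=g_{S(t)}$ and
$$\beta(s,t)=\hom(S(s),S(t))-\sum_is_it_i,\qquad \omega(t,d)=\beta(t,d+\tau t)+\hom(S(t),H).$$
For $X\in\add\cR$ and $t\in\N^{(I)}$ we define
$$F_X^t=\sum_e\LL^{\omega(t,d(X))-g_t(e)}\,[\Gr_e(X\oplus H)]\;y^{e+\ddim S(t)}\in\cM[y].$$
Thus $F_X=F^0_X$ is the generating polynomial of the classes $[\Gr_e(X\oplus H)]$, and $F_X^t$ is a twisted shift of it. The \emph{weight} of $(X,t)$ is $d(X)+t+\tau t$. In the model we take $H=0$, so that
$$F^t_{\bar X}=\sum_e\LL^{-\eu{t,e}}[\Gr_e(\bar X)]\,y^{e+t}.$$

\begin{thmA}
Let $(X_\nu,t_\nu)$ be finitely many pairs of the same weight, and let $\lambda_\nu\in\cM$. If $\sum_\nu\lambda_\nu F^{t_\nu}_{\bar X_\nu}=0$, then $\sum_\nu\lambda_\nu F^{t_\nu}_{X_\nu}=0$.
\end{thmA}

Let $\An_t(\bar X)$ be the variety of graded subspaces $T\subset\bar X$ of graded dimension $t$ which are \emph{anti-invariant}, meaning that $x\colon T\to\bar X/T$ is injective. The Chebyshev expansion \cite[Theorem 5.1]{Dupont} lifts as follows.

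\begin{thmB}
For every $X\in\add\cR$, with $d=d(X)$,
$$F_X=\sum_{t+\tau t\le d}(-1)^{|t|}\,\LL^{-\sum_i\binom{t_i}2}\,[\An_t(\bar X)]\;F^t_{S(d-t-\tau t)}.$$
\end{thmB}

Now take integers $0<j\le n<j+m$. Put $a=j-1$, $b=m+j-n-1$ and
\begin{equation}\label{eq:data}
\begin{gathered}
M=R_0^{(n)},\qquad N=R_j^{(m)},\qquad J=R_j^{(n-j+1)},\\
E=R_0^{(m+j)}\oplus R_j^{(n-j)},\qquad B=R_0^{(a)}\oplus R_{n+1}^{(b)}.
\end{gathered}
\end{equation}
If $p>0$, let $c\in\{1,\dots,p\}$ be congruent to $j-n-1$ modulo $p$. The integer $j$ is not reduced modulo $p$, so this covers all the cases of \cite[Theorems 7.1 and 7.5]{Dupont}.

\begin{thmC}
Put $\kappa=\hom(J,M\oplus N\oplus H)-\hom(J,J)$. The identity
\begin{equation}\label{eq:two}
[\Gr_e(M\oplus N\oplus H)]=[\Gr_e(E\oplus H)]+\LL^{\kappa-g_J(e-\ddim J)}[\Gr_{e-\ddim J}(B\oplus H)]
\end{equation}
holds for all $e$ if and only if $p=0$, or $c=p$, or $\min(a,b)<c$. In the remaining cases it holds up to an explicit multiple of $\LL-1$.
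\end{thmC}

So \eqref{eq:two} always holds in regular components of wild quivers and in homogeneous tubes. For quantum products, see Theorem \ref{thm:brick} and Corollary \ref{cor:rigid}.

\section{Motivic mesh relations}\label{s:mesh}

As in \cite{CK1,Palu,KPQ}, we detect a non-split extension by the morphisms which pair non-trivially with it. The point of the next lemma is that, by (AR1), the jumps in the dimension of these spaces of morphisms are exactly the jumps of the exponent in \eqref{eq:CC}.

\begin{lem}\label{lem:key}
Let $\eps\in\Ext^1(Z,Y)$ have middle term $Y'$, and assume that $\eps$ restricts to zero on every proper submodule of $Z$. Put
$$\mathcal P_e=\{(f,U)\in\Hom(Y,\tau Z)\times\Gr_e(Y)\mid \eps(f)=1,\ f(U)=0\}.$$
Then, for every integer vector $e$,
$$[\Gr_{e+\ddim Z}(Y\oplus Z)]-[\Gr_{e+\ddim Z}(Y')]=\LL^{1+g_Z(\ddim Y-e)}[\mathcal P_e].$$
\end{lem}
\begin{proof}
If $\eps_{U,V}\ne0$ then $V=Z$. By \eqref{eq:CC}, the left hand side is therefore $\int_\Omega\LL^{\hom(Z,Y/U)}$, where $\Omega=\{U\in\Gr_e(Y)\mid\eps_{U,Z}\ne0\}$. By (AR2), $U$ lies in $\Omega$ if and only if the linear form $\eps$ is non-zero on the subspace $\Hom(Y/U,\tau Z)$. So the projection $\mathcal P_e\to\Gr_e(Y)$ has image $\Omega$. Its fibre over $U\in\Omega$ is an affine space of dimension
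$$\hom(Y/U,\tau Z)-1=\hom(Z,Y/U)-g_Z(\ddim Y-e)-1,$$
by (AR1). Integrating over $\Omega$ gives the result.
\end{proof}

\begin{corol}\label{cor:mesh}
For every almost split sequence $0\to\tau Z\to E_Z\to Z\to0$ and every module $W$,
$$[\Gr_{e+\ddim Z}(\tau Z\oplus Z\oplus W)]=[\Gr_{e+\ddim Z}(E_Z\oplus W)]+\LL^{\hom(Z,\tau Z\oplus W)-g_Z(e)}[\Gr_e(W)].$$
\end{corol}
\begin{proof}
Apply Lemma \ref{lem:key} to $Y=\tau Z\oplus W$. The almost split class is killed by every non-invertible endomorphism of $\tau Z$. So $\eps(f)=1$ forces $f|_{\tau Z}$ to be invertible, and the projection identifies $\ker f$ with $W$. Hence $\mathcal P_e\simeq\mathbb A^{\hom(Y,\tau Z)-1}\times\Gr_e(W)$, and we conclude by (AR1).
\end{proof}

\section{Transfer of relations from cyclic quivers}\label{s:transfer}

We first compare the numerical invariants of $\cR$ with those of its model.

\begin{lem}\label{lem:hom}
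For $X,X'\in\add\cR$ we have $\ddim X=\ddim S(d(X))$, $g_X=g_{d(X)}$, $\hom(X,H)=\hom(S(d(X)),H)$ and
$$\hom(X,X')=\hom(\bar X,\bar X')+\beta(d(X),d(X')).$$
\end{lem}
\begin{proof}
By induction on quasi-length, an additive function on $\add\cR$ which vanishes on all $\partial Z$ takes the same value on $X$ and on $S(d(X))$. This applies to $\ddim$. By (AR3) it applies to $\hom(-,H)$, and to $\hom(X,X')-\hom(\bar X,\bar X')$ in each variable. Since $\tau\partial Z=\partial\tau Z$, it also applies to $X\mapsto\hom(X,Y)-\hom(Y,\tau X)$ for every $Y$.
\end{proof}

Fix $l\in I$. Put $R=R_l$ and $Z=R_{l+1}$, and for $n\ge1$ put $C_n=R_{l-n+1}^{(n)}$, $C_n^-=R_{l-n+1}^{(n-1)}$ and $C_n^+=R_{l-n+1}^{(n+1)}$.

\begin{lem}\label{lem:ladder}
There are epimorphisms $\pi_n\colon C_n\to R$ with kernel $C_n^-$, and classes $\eps_n\in\Ext^1(Z,C_n)$ with middle term $C_n^+$, with the following properties.
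\begin{enumerate}
\item Every non-invertible endomorphism of $R$ factors through $\pi_n$. So does every morphism $W\to R$, if $W$ has no summand $C_m$ with $m<n$.
\item The class $\eps_n$ restricts to zero on every proper submodule of $Z$.
\item $\{f\in\Hom(C_n,R)\mid\eps_n(f)=1\}=\pi_n+\pi_n\rad\End(C_n)$.
\end{enumerate}
\end{lem}
\begin{proof}
Start with $\iota_1\colon0\to C_1$. Inductively, complete $\iota_n\colon C_n^-\to C_n$ to a minimal right almost split map $(\rho_n,\iota_n)\colon C_{n+1}\oplus C_n^-\to C_n$. Its kernel is $\tau C_n=C_{n+1}^-$, which gives an irreducible map $\iota_{n+1}\colon C_{n+1}^-\to C_{n+1}$. Comparing lengths, $\iota_{n+1}$ is injective. The almost split sequence is a pushout square, so $\rho_n$ induces $\coker\iota_{n+1}\simeq\coker\iota_n$. Thus $\pi_n=\rho_1\cdots\rho_{n-1}$ is a cokernel of $\iota_n$.

If $h\colon W\to C_m$ is not a split epimorphism, it factors through $(\rho_m,\iota_m)$. As $\pi_m\iota_m=0$, it follows that
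\begin{equation}\label{eq:lift}
\pi_mh\text{ factors through }\pi_{m+1}.
\end{equation}
Starting from $\pi_1=\mathrm{id}_R$, this gives (1).

The same construction for $l+1$ gives an exact sequence $0\to C_n\to C_n^+\to Z\to0$ whose first map is irreducible. Let $\eps_n\neq0$ be its class. If $V\subsetneq Z$ has preimage $V'\subsetneq C_n^+$, then $C_n\to V'$ splits by irreducibility. This proves (2).

A telescoping sum gives $C_n+Z-C_n^+=\sum_{m=1}^n\partial(\tau^{-1}C_m)$. By (AR3), $\hom(-,C_{n+1})$ vanishes on this element. So every $h\colon C_n\to C_{n+1}$ extends to $C_n^+$, and $\eps_n(\pi_{n+1}h)=(h_*\eps_n)(\pi_{n+1})=0$. By \eqref{eq:lift}, $\eps_n$ vanishes on $\pi_n\rad\End(C_n)$. By (1) we have $\Hom(C_n,R)=k\pi_n+\pi_n\rad\End(C_n)$. Hence $\eps_n(\pi_n)\ne0$, and (3) holds after rescaling $\eps_n$.
\end{proof}

The next statement replaces the three-term recursion for Chebyshev polynomials. Its coefficients do not depend on $A$.

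\begin{prop}\label{prop:rec}
Let $n\ge1$ and $r\ge0$, with $r=0$ if $n=1$. Let $W\in\add\cR$ have no summand $C_m$ with $m<n$. Let $\sigma$ be the number of indecomposable summands of $C_n\oplus R^r\oplus W$ with quasi-socle $Z$, and put $\alpha=\alpha_{l+1}$. Then
$$F_{C_n\oplus Z\oplus R^r\oplus W}-F_{C_n^+\oplus R^r\oplus W}=\LL^{\sigma-r}\Big(F^\alpha_{C_n^-\oplus R^r\oplus W}+(\LL^r-1)F^\alpha_{C_n\oplus R^{r-1}\oplus W}\Big),$$
where the last term is omitted if $r=0$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:key} to $Y=C_n\oplus R^r\oplus W\oplus H$ and to the class induced by $\eps_n$. We extend morphisms defined on a summand of $Y$ by zero. By Lemma \ref{lem:ladder}(3), the morphisms $f\colon Y\to R$ with $\eps(f)=1$ are written uniquely as $f=\pi_n+v+f'$, where $v\in k^r\subset\Hom(R^r,R)$ and $f'$ lies in
$$\mathcal K=\pi_n\rad\End(C_n)\oplus(\rad\End R)^r\oplus\Hom(W\oplus H,R).$$
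By Lemma \ref{lem:ladder}(1) there is a linear map $h\colon\mathcal K\to\Hom(Y,C_n)$ such that $\pi_nh(f')=f'$ and $h(f')|_{C_n}$ is radical. Then $1+h(f')$ is an automorphism of $Y$, and $f=(\pi_n+v)(1+h(f'))$. Therefore
$$\mathcal P_e\simeq\mathcal K\times\{(v,U)\mid U\in\Gr_e(\ker(\pi_n+v))\}.$$
For $v=0$ the kernel is $C_n^-\oplus R^r\oplus W\oplus H$. On the locus where $v_i$ is the first non-zero coordinate of $v$, forgetting the $i$-th copy of $R$ identifies the kernel with $C_n\oplus R^{r-1}\oplus W\oplus H$.

Now $\dim\mathcal K=\hom(Y,R)-1-r$. By (AR1), the coefficient of $y^{e+\ddim Z}$ on the left hand side of the proposition is
\begin{multline}\label{eq:rec}
\LL^{\hom(Z,Y)-g_Z(e)-r}\Big([\Gr_e(C_n^-\oplus R^r\oplus W\oplus H)]\\
+(\LL^r-1)[\Gr_e(C_n\oplus R^{r-1}\oplus W\oplus H)]\Big).
\end{multline}
Finally, $\hom(Z,Y)=\sigma+\omega(\alpha,d(C_n^-\oplus R^r\oplus W))$ by Lemma \ref{lem:hom}.
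\end{proof}

\begin{theorem}\label{thm:transfer}
Let $d\in\N^{(I)}$.
\begin{enumerate}
\item For every pair $(X,s)$ of weight $d$ there are unique $c_t\in\cM$ such that
$$F^s_{\bar X}=\sum_{t+\tau t\le d}c_t\,F^t_{\bar S(d-t-\tau t)}.$$
They lie in $\Z[\LL^{\pm1}]$, and $F^s_X=\sum_tc_t\,F^t_{S(d-t-\tau t)}$.
\item If the pairs $(X_\nu,t_\nu)$ have weight $d$ and $\sum_\nu\lambda_\nu F^{t_\nu}_{\bar X_\nu}=0$ with $\lambda_\nu\in\cM$, then $\sum_\nu\lambda_\nu F^{t_\nu}_{X_\nu}=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
In the model,
\begin{equation}\label{eq:triangular}
F^t_{\bar S(d-t-\tau t)}=y^t+(\text{terms in }y^{t'}\text{ with }t'>t).
\end{equation}
So these polynomials are linearly independent over $\cM$. This gives the uniqueness in (1), and shows that (1) implies (2). It remains to find coefficients $c_t\in\Z[\LL^{\pm1}]$ which work both in $\cR$ and in the model.

Let $\theta_{s,d}$ be the $\cM$-linear map $y^e\mapsto\LL^{\omega(s,d)-g_s(e)}y^{e+\ddim S(s)}$. If $(X,t)$ has weight $d$, then
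\begin{equation}\label{eq:theta}
\theta_{s,d}(F_X^t)=\LL^{-\eu{s,t}}F_X^{s+t}.
\end{equation}
Indeed, by bilinearity of $\beta$, the exponents of $\LL$ in $\theta_{s,d}(F_X^t)$ and in $F_X^{s+t}$ differ by $\beta(s,t)-\beta(t,\tau s)-g_s(\ddim S(t))$. By (AR1) this equals $-\eu{s,t}$. The factor in \eqref{eq:theta} is the same in the model. So a common expansion of $F_X$ and $F_{\bar X}$ gives a common expansion of $F_X^s$ and $F^s_{\bar X}$ for every $s$.

We expand $F_X$ by induction on $|d(X)|$ and, for fixed $d(X)$, by descending induction on the number of indecomposable summands. There is nothing to prove if $X=S(d(X))$. Otherwise, among the summands of quasi-length at least $2$, choose one of least quasi-length, and write it as $C_n^+$ for suitable $l$ and $n$. Write $X=C_n^+\oplus R^r\oplus W$, where $r=0$ if $n=1$, and $r$ is the multiplicity of $R$ in $X$ if $n>1$.

By these choices, Proposition \ref{prop:rec} applies. It expresses $F_X$ through $F_{X'}$, where $d(X')=d(X)$ and $X'$ has one more summand, and through terms $F^\alpha_{X''}$ of weight $d(X)$ with $|d(X'')|=|d(X)|-2$. The same relation holds in the model, with the same coefficients. This completes the induction.
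\end{proof}

\begin{exmp}
Let $p=1$ and $X=\bigoplus_iR_0^{(\lambda_i)}$, where $\lambda$ is a partition of $n$. Put $a_j=[\Gr_j(\bar X)]$. By duality $a_j=a_{n-j}$, and $F^j_{\bar R_0^{(n-2j)}}=y^j+\dots+y^{n-j}$. So in every homogeneous tube of every algebra,
$$F_X=\sum_{0\le j\le n/2}(a_j-a_{j-1})\,F^j_{R_0^{(n-2j)}}.$$
By Butler \cite{Butler}, the counting polynomial of $a_j-a_{j-1}$ over finite fields is the cocharge Kostka-Foulkes polynomial $\widetilde K_{(n-j,j),\lambda}$.
\end{exmp}

One may hope that the relations hold for Betti numbers, with $\LL$ acting as a shift of degree by two. They do not.

\begin{exmp}\label{ex:betti}
Let $k=\mathbb C$, and let $Q$ be the quiver $1\to2\to3\to4$ with two further arrows $1\to4$. There is an almost split sequence $0\to S_3\to E\to S_2\to0$ with simple end terms. Deleting one arrow $1\to4$ leaves an affine quiver over which $S_2$ lies in a tube. So $S_2$ has non-zero morphisms to and from infinitely many indecomposables, and it is regular over $Q$.

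Let $W$ have dimension vector $(3,1,1,3)$. We describe a map $W_1\to W_4$ as a bilinear form in $(v,w)\in W_1\times W_4^*$. Let the long path act by $v_0w_0$, and the two further arrows by
$$v_1w_1+v_2w_0+v_0w_2\qquad\text{and}\qquad v_2w_2+v_1w_0+v_0w_1.$$
The zero locus of these three forms in $\PP^2\times\PP^2$ consists of two copies of $\PP^1$ meeting in two points. They are $D_1$, where $v_0=0$, and $D_2$, where $w_0=0$.

For $r=1,2$ put $G_r=\Gr_{(1,r,1,2)}(S_2^r\oplus S_3^r\oplus W)$. The arrow $2\to3$ has rank one. So for $U\in G_r$, either $U_2$ is its kernel or $U_3$ is its image. These two closed subsets of $G_r$ meet in two points, and they are
$$(D_i\times\PP^{r-1})\cup((D_1\cap D_2)\times\PP^r)\subset D_i\times\PP^r,\qquad i=1,2.$$
Each is connected and has an affine paving. By Mayer-Vietoris, $b_1(G_r)=1$ and $b_3(G_r)=0$.

Put $G'=\Gr_{(1,2,1,2)}(E\oplus S_2\oplus S_3\oplus W)$. Corollary \ref{cor:mesh}, which is here the case $n=1$ of Proposition \ref{prop:rec}, gives $[G_2]=[G']+\LL[G_1]$. For Betti numbers this would give $b_3(G_2)\ge b_1(G_1)$, which is false. This example uses the additional summand $W$. We do not know whether the relations hold for Betti numbers when $H=0$.
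\end{exmp}

\section{Motivic Chebyshev expansions}\label{s:cheb}

We now compute the coefficients in Theorem \ref{thm:transfer}. For an ungraded operator over a finite field, Prasad and Ram \cite{PR} expressed the number of anti-invariant subspaces through the numbers of invariant subspaces. The identity we need in the model is a graded relation in the opposite direction, and we prove it directly.

\begin{theorem}\label{thm:cheb}
For every $X\in\add\cR$, with $d=d(X)$,
$$F_X=\sum_{t+\tau t\le d}(-1)^{|t|}\,\LL^{-\sum_i\binom{t_i}2}\,[\An_t(\bar X)]\;F^t_{S(d-t-\tau t)}.$$
\end{theorem}
\begin{proof}
By Theorem \ref{thm:transfer} it suffices to work in the model. Write $\qb ru$ for the Gaussian binomial coefficient in $\LL$. The $u$-dimensional subspaces of $k^{r+z}$ which meet a fixed $z$-dimensional subspace trivially form a variety of class $\LL^{uz}\qb ru$.

Fix $e$. Let $\mathcal N_t$ be the variety of pairs of graded subspaces $T\subset U\subset\bar X$, of graded dimensions $t$ and $e$, such that $x\colon T\to\bar X/U$ is injective. Let $r_i=r_i(U)$ be the rank of $x\colon U_i\to\bar X_{i-1}/U_{i-1}$. Projecting to $U$ gives
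$$[\mathcal N_t]=\int_U\prod_i\LL^{t_i(e_i-r_i)}\qb{r_i}{t_i}.$$
By the $q$-binomial theorem,
$$\sum_u(-1)^u\LL^{\binom{u+1}2-ur}\qb ru=\prod_{s=1}^{r}(1-\LL^{s-r}),$$
which is $1$ for $r=0$ and $0$ for $r>0$. Since $U$ is a submodule exactly when all $r_i$ vanish,
\begin{equation}\label{eq:sieve}
[\Gr_e(\bar X)]=\sum_t(-1)^{|t|}\LL^{\sum_i\left(\binom{t_i+1}2-t_ie_i\right)}[\mathcal N_t].
\end{equation}

On the other hand, $(T,U)\in\mathcal N_t$ if and only if $T\in\An_t(\bar X)$ and $U/T$ meets $(xT+T)/T$ trivially. The latter space has dimension $t_{i+1}$ in degree $i$. Projecting to $T$ gives
$$[\mathcal N_t]=[\An_t(\bar X)]\;\LL^{\sum_it_{i+1}(e_i-t_i)}\;[\Gr_{e-t}(\bar S(d-t-\tau t))].$$
After substitution in \eqref{eq:sieve}, the exponent of $\LL$ is $-\sum_i\binom{t_i}2-\eu{t,e-t}$, as required.
\end{proof}

\begin{exmp}
Let $p=0$ and $X=R_0^{(n)}$. Then $\An_t(\bar X)$ is a point if $t$ is the indicator function of a subset of $\{1,\dots,n-1\}$ with no two consecutive elements, and is empty otherwise. For instance,
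$$F_{R_0^{(3)}}=F_{R_0\oplus R_1\oplus R_2}-F^{\alpha_1}_{R_2}-F^{\alpha_2}_{R_0}.$$
\end{exmp}

\begin{rmq}\label{rmq:euler}
Let $A=kQ$ and $H=0$, and consider a relation of weight $d$. Apply $\chi$, and replace $y^e$ by
$$\prod_{i\in Q_0}u_i^{-\eu{e,\ddim S_i}_Q-\eu{\ddim S_i,\ddim S(d)-e}_Q},$$
where the $S_i$ are the simple modules. Since $\eu{\ddim S(t),-}_Q=-\eu{-,\ddim S(\tau t)}_Q$, every $F_X^t$ of weight $d$ becomes $CC(X)$. By \eqref{eq:CC}, $CC$ turns direct sums into products.

Choose a homogeneous Jordan basis of $\bar R_i^{(n)}$, and let $k^*$ act on it with weights $1,\dots,n$. The fixed points in $\An_t$ are the anti-invariant coordinate subspaces. As $t$ varies, these correspond to the matchings of a path with $n$ vertices. So Theorem \ref{thm:cheb} specializes to the expansion of the tridiagonal determinant $P_n(CC(R_i),\dots,CC(R_{i+n-1}))$, which is \cite[Theorem 5.1]{Dupont}.
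\end{rmq}

\section{Multiplications in quasi-serial components}\label{s:mult}

We keep the notation \eqref{eq:data}.

\begin{lem}\label{lem:model}
There is $\eps\in\Ext^1(\bar N,\bar M)$, with middle term $\bar E$, such that $\eps_{U,V}\ne0$ if and only if $U$ has length at most $j-1$ and $V$ has length at least $n-j+1$.
\end{lem}
\begin{proof}
Take Jordan bases $u_0,\dots,u_{n-1}$ of $\bar M$ and $v_j,\dots,v_{j+m-1}$ of $\bar N$, where $x$ lowers indices. Define the extension by $xv_j=u_{j-1}$. Then $v_{j+m-1}$ generates a copy of $\bar R_0^{(m+j)}$. The vectors $v_i-u_i$ with $j\le i<n$ span a complement isomorphic to $\bar R_j^{(n-j)}$.

If $u_{j-1}\in U$, then clearly $\eps_{U,V}=0$. If $v_n\notin V$, then $v_i\mapsto v_i-u_i$ is a splitting. In the remaining case, the generator of $V$ generates in the middle term of $\eps_{U,V}$ a uniserial module longer than both $V$ and $\bar M/U$. So $\eps_{U,V}\ne0$.
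\end{proof}

If $p>0$, put $\delta=\sum_{i\in I}\alpha_i$. For $0\le rp\le\min(a,b)$ define
$$B_r=\begin{cases}R_0^{(a-rp)}\oplus R_{n+1}^{(b-rp)}&\text{if }\min(a,b)-rp<c,\\[2pt]
R_0^{(a+b-2rp-c+1)}\oplus R_{n+1}^{(c-1)}&\text{otherwise.}\end{cases}$$

\begin{theorem}\label{thm:mult}
Put $t=d(J)$ and $h=\hom(\bar J,\bar M)$.
\begin{enumerate}
\item The identity $F_{M\oplus N}=F_E+\LL^hF_B^t$ is equivalent to \eqref{eq:two} for all $e$. It holds if and only if $p=0$, or $c=p$, or $\min(a,b)<c$.
\item For every $p>0$,
$$F_{M\oplus N}=F_E+\LL^{h-1}\Big(F_B^t+(\LL-1)\sum_{0\le rp\le\min(a,b)}\LL^rF_{B_r}^{t+r\delta}\Big).$$
\end{enumerate}
\end{theorem}
\begin{proof}
We have $d(B)+\tau t=d(M\oplus N)-t$. Also $\hom(\bar J,\bar N)=\hom(\bar J,\bar J)$, because $\bar J$ is a submodule of the uniserial module $\bar N$. So Lemma \ref{lem:hom} gives $h+\omega(t,d(B))=\kappa$. This proves the equivalence with \eqref{eq:two}.

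All terms in the theorem have weight $d(M\oplus N)$, so by Theorem \ref{thm:transfer} the identities may be checked in the model. We work there until the last paragraph. We omit the bars, and we write modules for their dimension vectors inside $\eu{-,-}$. Counting the possible lengths of an image gives
\begin{equation}\label{eq:uniserial}
\hom(R_i^{(u)},R_{i'}^{(u')})=\#\{1\le s\le\min(u,u')\mid i+u-s=i'\text{ in }I\}.
\end{equation}

Put $K=R_0^{(a)}\subset M$ and $C=R_{n+1}^{(b)}=N/J$. Then $M/K=\tau J$ and $B=K\oplus C$. For submodules $U\subset K$ and $V'\subset C$, let $w$ be the smaller of the lengths of $K/U$ and $V'$. For a function $f$ of $w$ put
$$\Sigma_{a,b}[f]=\sum_{U\subset K,\ V'\subset C}f(w)\,\LL^{\eu{V',K/U}}\,y^{\ddim U+\ddim V'}.$$
Let $\phi(w)$ be the number of $s\in\{1,\dots,w\}$ with $s=0$ in $I$, and $\psi(w)$ the number with $s=a-n$ in $I$. By \eqref{eq:uniserial}, $\ext(V',K/U)=\hom(K/U,\tau V')=\psi(w)$. So \eqref{eq:CC} gives
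\begin{equation}\label{eq:FB}
F_B=\Sigma_{a,b}[\LL^\psi].
\end{equation}

By Lemma \ref{lem:model}, the pairs with $\eps_{U,V}\neq0$ are those with $U\subset K$ and $V\supset J$. For such a pair put $V'=V/J$. By \eqref{eq:uniserial} and the equality $\eu{V',\tau J}=-\eu{J,V'}$,
\begin{align*}
\ext(V,M/U)&=\hom(M/U,\tau V)=\ext(J,M)+\phi(w),\\
\eu{V,M/U}&=\eu{J,M}-\eu{J,U\oplus V'}+\eu{V',K/U}.
\end{align*}
The sum of these two numbers is $\hom(V,M/U)$. With $\theta=\theta_{t,d(B)}$, formula \eqref{eq:CC} therefore gives
\begin{equation}\label{eq:diff}
F_{M\oplus N}-F_E=\LL^h\,\theta\big(\Sigma_{a,b}[\LL^\phi]\big).
\end{equation}
If $p=0$, or $c=p$, or $\min(a,b)<c$, then $\phi(w)=\psi(w)$ for all $w\le\min(a,b)$. Together with \eqref{eq:FB}, this proves the identity in (1) in these cases.

Now let $p>0$. If $rp\le w<rp+c$ then $\phi(w)=\psi(w)=r$. For all other $w$ we have $\psi(w)=\phi(w)+1$. Hence
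\begin{equation}\label{eq:phipsi}
\LL^{\phi+1}=\LL^\psi+(\LL-1)\sum_{r\ge0}\LL^r\,\mathbf 1_{rp\le w<rp+c}.
\end{equation}
Since $\eu{\delta,-}=\eu{-,\delta}=0$, we have
$$\Sigma_{a,b}[\mathbf 1_{rp\le w<rp+c}]=y^{r\delta}\,\Sigma_{a',b'}[\mathbf 1_{w<c}],\qquad a'=a-rp,\quad b'=b-rp.$$
We claim that $\Sigma_{a',b'}[\mathbf 1_{w<c}]=F_{B_r}$. Note that $\psi(w)=0$ for $w<c$. If $\min(a',b')<c$, the claim is \eqref{eq:FB} for $(a',b')$. Otherwise apply Lemma \ref{lem:model} with $(n,j,m)$ replaced by $(a',a'-c+1,b')$, noting that $a'-c+1=n+1$ in $I$. It gives an extension of $R_{n+1}^{(b')}$ by $R_0^{(a')}$ with middle term $B_r$, whose induced class vanishes exactly when $w<c$. So the claim follows from \eqref{eq:CC}. Substituting \eqref{eq:phipsi} in \eqref{eq:diff} and using \eqref{eq:theta}, we obtain (2).

Finally, suppose that $c<p$ and $c\le\min(a,b)$. Put $\Delta=F_E+\LL^hF_B^t-F_{M\oplus N}$ and $t'=t+d(R_{n+1}^{(c)})$. In the model, $\Delta=\LL^h\theta(\Sigma_{a,b}[\LL^\psi-\LL^\phi])$, and only pairs with $w\ge c$ contribute. So all monomials of $\Delta$ are divisible by $y^{t'}$. The monomial $y^{t'}$ arises only from $U=0$ and $V'$ of length $c$, and its coefficient is $\LL-1$ times a power of $\LL$. By \eqref{eq:triangular}, the expansion of $\Delta$ given by Theorem \ref{thm:transfer}(1) involves only indices $\ge t'$, and $c_{t'}\ne0$. The same expansion holds in $\cR$. There the coefficient of $y^{\ddim S(t')}$ is $c_{t'}$ times a power of $\LL$. Hence $\Delta\ne0$ in $\cR$, which completes the proof of (1).
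\end{proof}

By Remark \ref{rmq:euler}, both identities specialize to \eqref{eq:dupont}.

\begin{exmp}
Let $p=2$ and $n=m=j=2$, so that $M=N=R_0^{(2)}$. Then $a=b=c=h=1$ and
$$F_{M\oplus M}=F_{R_0^{(4)}}+F^{\alpha_0}_{R_0\oplus R_1}+(\LL-1)F^{\alpha_0}_{M}.$$
Over an affine quiver $\ext(M,M)=1$. So the additional term can occur even for a one-dimensional extension space.
\end{exmp}

\section{Quantum characters over path algebras}\label{s:quantum}

In this section $A=kQ$ with $Q$ connected and acyclic, $\cR$ is a regular component and $H=0$. Consider the free $\cM$-module on the monomials $y^ez^f$, with $e,f\in\Z^{Q_0}$. It has the associative product
$$y^ez^f*y^{e'}z^{f'}=\LL^{\eu{e,f'-e'}_Q}\,y^{e+e'}z^{f+f'}.$$
Put $\XX_Y=z^{\ddim Y}\sum_e[\Gr_e(Y)]y^e$. Up to normalization, this is the quantum cluster character of \cite{Qin,Rupel} with coefficients in $\cM$. The role of the cluster coefficients is played by the monomials
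$$\mathsf m_i=\LL^{-\eu{\ddim R_i,\ddim R_i}_Q}\,y^{\ddim R_i}z^{\ddim R_i+\ddim R_{i-1}}.$$

The next two lemmas are known in substance, and we include their short proofs. The first is a case of the Hall multiplication formula; see \cite{DX}. The second goes back to Kerner \cite{Kerner}.

\begin{lem}\label{lem:hall}
Let $r=\ext(Z,Y)$. Assume that $r\le1$, or that $Y=R^r\oplus Y_0$ with $\ext(Z,R)=1$. If $r>0$, let $Y'$ be the middle term of a non-zero class. Then
$$\LL^r\,\XX_Z*\XX_Y=\XX_{Y\oplus Z}+(\LL^r-1)\XX_{Y'},$$
where the last term is omitted if $r=0$.
\end{lem}
\begin{proof}
Represent the classes $\eps\in\Ext^1(Z,Y)=k^r$ by a linear family of cocycles, chosen to be $GL_r$-equivariant. Consider the variety of pairs consisting of $\eps$ and a submodule of its middle term. The group $GL_r$ acts transitively on $k^r\setminus0$ with Zariski local sections. So projection to $\eps$ gives the right hand side. As $A$ is hereditary, the map $\eps\mapsto\eps_{U,V}$ is surjective. So the fibre over $(U,V)$ is an affine space of dimension $r-\ext(V,Y/U)+\hom(V,Y/U)$. This gives the left hand side.
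\end{proof}

\begin{lem}\label{lem:kerner}
If $Q$ is wild and $R_0$ is a brick, then $\Hom(R_i,R_l)=0$ for $i<l$.
\end{lem}
\begin{proof}
As $\tau$ is an equivalence on regular modules, we may take $i=0$. Suppose that $f\colon R_0\to R_l$ is non-zero, with $l>0$ minimal. If $f$ were injective, left exactness of $\tau$ would give an infinite chain $R_l\supsetneq R_0\supsetneq R_{-l}\supsetneq\cdots$. Dually, $f$ is not surjective. As in \cite[Lemma 4.1]{HR}, the surjectivity of $\Ext^1(R_l,\ker f)\to\Ext^1(\im f,\ker f)$ yields an exact sequence $0\to R_0\to\im f\oplus G\to R_l\to0$. It does not split, since $\im f$ is non-zero and shorter than both end terms. So $\hom(R_0,R_{l-1})=\ext(R_l,R_0)\ne0$, and $l=1$ by minimality. Then $\ext(R_1,R_0)=1$, so the middle term is the indecomposable module $R_0^{(2)}$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:brick}
The following are equivalent.
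\begin{enumerate}
\item The quasi-simple modules of $\cR$ are bricks.
\item For all $i\in I$ and $n\ge1$,
$$\XX_{R_{i+n}}*\XX_{R_i^{(n)}}=\XX_{R_i^{(n+1)}}+\mathsf m_{i+n}*\XX_{R_i^{(n-1)}}.$$
\item The identity in {\rm(2)} holds for $n=1$ and some $i$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1), and put $Z=R_{i+n}$, $Y=R_i^{(n)}$ and $Y'=R_i^{(n+1)}$. If $Q$ is affine, the quasi-simple modules are orthogonal bricks. If $Q$ is wild, Lemma \ref{lem:kerner} applies. In both cases Lemma \ref{lem:hom} gives $\ext(Z,Y)=\hom(Y,R_{i+n-1})=1$. By Lemma \ref{lem:hall},
$$\XX_Z*\XX_Y-\XX_{Y'}=\LL^{-1}(\XX_{Y\oplus Z}-\XX_{Y'}).$$
Now (2) follows from \eqref{eq:rec} with $r=0$ and $W=0$, since
$$\hom(Z,Y)-1=\eu{\ddim Z,\ddim Y}_Q=\eu{\ddim Z,\ddim R_i^{(n-1)}}_Q-\eu{\ddim Z,\ddim Z}_Q.$$

Clearly (2) implies (3). Suppose that (1) fails. Then no $R_i$ is a brick. Let $U_0\ne0$ be the kernel of a non-zero nilpotent endomorphism of $R_i$, and put $e=\ddim U_0+\ddim R_{i+1}$. For the almost split class, $\eps_{U,V}\ne0$ only when $(U,V)=(0,R_{i+1})$. So the coefficient of $y^ez^{\ddim R_i^{(2)}}$ in $\XX_{R_i^{(2)}}-\XX_{R_{i+1}}*\XX_{R_i}$ is
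$$\int_{\ddim U+\ddim V=e}\LL^{\hom(V,R_i/U)}\big(1-\LL^{-\ext(V,R_i/U)}\big).$$
The virtual Poincar\'e polynomial of each non-zero contribution has positive leading coefficient. There is such a contribution, since $\ext(R_{i+1},R_i/U_0)=\hom(R_i/U_0,R_i)>0$. So this coefficient is non-zero. As $e\ne\ddim R_{i+1}$, (3) fails.
\end{proof}

Condition (1) does fail for some components. Over the quiver with two vertices and three parallel arrows, a non-split self-extension of an indecomposable module of dimension $(1,1)$ is quasi-simple and is not a brick. Theorems \ref{thm:cheb} and \ref{thm:mult} still apply to its component.

We end with a quantum form of \cite[Corollary 5.2]{Dupont}. It covers decomposable modules too, which is no longer a formal consequence of the indecomposable case.

\begin{corol}\label{cor:rigid}
Let $Q$ be wild, and assume that the quasi-simple modules of $\cR$ are rigid. For every $X\in\add\cR$, the element $\XX_X$ lies in the $\Z[\LL^{\pm1}]$-algebra generated by the $\XX_{R_i}$ and the $\mathsf m_i$. If $k=\mathbb C$, the Hodge-Deligne polynomial of every $\Gr_e(X)$ is a polynomial in $uv$.
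\end{corol}
\begin{proof}
If $(X,t)$ has weight $d$, then $z^{\ddim S(d)}F_X^t$ equals $(\prod_i\mathsf m_i^{t_i})*\XX_X$ up to a power of $\LL$. By Theorem \ref{thm:transfer}(1), it therefore suffices to treat $X=S(d)$. We use induction on $|d|$.

Let $l$ be maximal with $d_l>0$, and put $Z=R_l$, $Y=S(d-\alpha_l)$ and $r=d_{l-1}$. Indecomposable rigid modules are bricks \cite[Lemma 4.1]{HR}. By rigidity and Lemma \ref{lem:kerner}, for $i\le l$ the number $\ext(Z,R_i)=\hom(R_i,R_{l-1})$ is $1$ if $i=l-1$ and $0$ otherwise. So Lemma \ref{lem:hall} applies. It gives $\XX_{S(d)}=\XX_Z*\XX_Y$ if $r=0$, and otherwise
$$\XX_{S(d)}=\XX_Z*\XX_Y+(1-\LL^{-r})(\XX_{S(d)}-\XX_{Y'}).$$
By Corollary \ref{cor:mesh}, $\XX_{S(d)}-\XX_{Y'}$ equals $\mathsf m_l*\XX_{S(d-\alpha_l-\alpha_{l-1})}$ up to a power of $\LL$. This completes the induction.

The varieties $\Gr_e(R_i)$ are smooth and projective, and their cohomology is spanned by algebraic cycles \cite[Theorem 1]{CEFR}. So their Hodge-Deligne polynomials lie in $\Z[uv]$, and the last assertion follows from the first.
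\end{proof}

\end{document}
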